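\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rd}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\ep}{\epsilon}
\newcommand{\bX}{\breve X}
\newcommand{\Rp}{\mathcal R_{(+)}}
\newcommand{\Rm}{\mathcal R_{(-)}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\ff}{\mathsf f}
\newcommand{\MM}{\mathsf M}
\newcommand{\bT}{\overline\Theta}
\newcommand{\jy}{\langle h_y\rangle}
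\newcommand{\Ts}{T_{(Sing)}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\pfstep}[1]{\par\smallskip\noindent\emph{#1.}}

\begin{document}

\title[A first-order proof of stable shock formation]
{A first-order proof of the stability of simple plane-symmetric shock formation
for 3D compressible Euler flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take a simple plane wave of the compressible Euler equations that forms a shock.
Luk and Speck proved that if its amplitude is small, then its small
three-dimensional perturbations, which may carry vorticity and entropy, form shocks
by the same mechanism. The solution stays smooth in coordinates built from an
acoustic eikonal function, and at the first singular time its Cartesian gradient
blows up exactly where the inverse foliation density vanishes.

We give a short, self-contained proof of this theorem, including its quantitative
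form, and we remove the restriction on the amplitude. We treat the equations as a
first-order symmetric hyperbolic system and apply one weighted energy estimate to
Alinhac's good unknown. The proof of shock formation needs no wave equations, no
curvature identities, no elliptic estimates, and no separate treatment of the
vorticity or the entropy.

\medskip
\noindent\textbf{Keywords}: compressible Euler equations; shock formation;
eikonal function; symmetric hyperbolic system; good unknown

\medskip
\noindent\textbf{Mathematics Subject Classification}: 35L67; 35L45, 35Q31, 76N10
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Since Riemann, it has been understood that a compressive simple wave in a gas
steepens until its gradient is infinite, while the wave itself stays bounded. Luk and
Speck \cite{LS} showed that this mechanism persists under small three-dimensional
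perturbations with vorticity and entropy. Their proof rewrites the flow as a system
of wave, transport and div-curl equations, and then applies Christodoulou's theory of
shock formation.

In this article we prove their theorem directly from the first-order equations.
Beyond calculus and Sobolev embedding, we use only the classical local theory: smooth
data launch a unique local smooth solution, which obeys finite speed of propagation
\cite{Ma}, and the eikonal equation can be solved locally by characteristics.

Let $\Sigma\doteq\mathbb R\times\mathbb T^2$ and $B\doteq\rd_t+v\cdot\nabla$. The
density $\varrho$, the velocity $v$ and the entropy $s$ solve
\begin{equation}\label{E:Euler}
B\varrho=-\varrho\dv v,\qquad \varrho Bv=-\nabla p,\qquad Bs=0,
\end{equation}
where $p=p(\varrho,s)$ is a smooth equation of state. We fix $\bar\varrho>0$ and set
$\rho\doteq\log(\varrho/\bar\varrho)$. The sound speed
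$c\doteq\sqrt{\rd p/\rd\varrho}$ is viewed as a function of $(\rho,s)$ and normalized
by $c(0,0)=1$. All states lie over a fixed open rectangle of $(\rho,s)$ that contains
the origin and on which $c>0$. Our unknown is
\[
\Psi\doteq(\Rp,\Rm,v^2,v^3,s),\qquad
\mathcal R_{(\pm)}\doteq v^1\pm\int_0^\rho c(\rho',s)\,d\rho'.
\]
A \emph{background solution} is the simple wave with data
$\Psi=(\mathcal R_0(x^1),0,0,0,0)$, where:
\begin{enumerate}
\item $\mathcal R_0$ is smooth and supported in $\{|x^1|\le\mathring\sigma\}$;
\item $\delta_{(bkg)}\doteq
\max\big\{-\frac12(1+c^{-1}c_{;\rho})\mathcal R_0'\big\}>0$, where
$c_{;\rho}=\rd c/\rd\rho$.
\end{enumerate}
It forms a shock at time $\delta_{(bkg)}^{-1}$. Here is a rough statement of the
result. The precise statements are in Section~\ref{S:statement}.

\begin{theorem}[\textbf{Main theorem -- Rough version}]\label{T:rough}
Add to the data of a background solution a smooth perturbation that is supported in
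$\{|x^1|\le\mathring\sigma\}$ and has sufficiently small $H^{23}(\Sigma)$ norm $\ep$.
Then:
\begin{enumerate}
\item The solution is smooth until a time $\Ts=\delta_{(bkg)}^{-1}+O(\ep)$, and
$\sup_{\{t\}\times\Sigma}|\rd_1\Rp|\to\infty$ as $t\uparrow\Ts$.
\item In the geometric coordinates $(t,u,x^2,x^3)$, where $u$ is the acoustic eikonal
function, the solution and the inverse foliation density $\mu$ are smooth up to and
including time $\Ts$.
\item At time $\Ts$, the set on which $\rd_1\Rp$ blows up is the zero set of $\mu$.
\item The fluid variables, the specific vorticity $\Omega\doteq e^{-\rho}\curl v$ and
the entropy gradient $S\doteq\nabla s$ stay bounded.
\end{enumerate}
\end{theorem}

\begin{remark}[\textbf{Strength of the result}]
As in \cite{LS}, the zeros of $\mu$ may be arbitrarily degenerate, and the number of
derivatives does not depend on the background or the equation of state.
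Theorems~\ref{T:reg} and \ref{T:shock} below imply the precise form
\cite[Theorems~4.2 and 4.3]{LS} of the main theorem of that paper, with all of its
estimates; see Remark~\ref{R:compare}. We do not revisit the two corollaries in
\cite{LS} about special classes of data.
\end{remark}

\subsection{Ideas of the proof}

Write the level sets of $u$ as graphs $x^1=h(t,u,x^2,x^3)$, and let $J=-\rd_uh$, which
is comparable to $\mu$. If $D$ denotes derivatives at fixed $u$, then \eqref{E:Euler}
becomes
\[
JA^aD_a\Psi+\cA\,\rd_u\Psi=0 .
\]
The matrices are symmetric, and $A^0>0$. Since we follow the fastest wave,
$\cA\ge0$, and its kernel is spanned by one vector $r$.

\subsubsection{One linear estimate}
The function $J$ is almost affine in $t$. So if it is positive up to time $T$, there
is an affine function $\tau$, essentially $T-t$, such that $J\gtrsim\tau$ and
$2J/\tau+\rd_tJ\gtrsim1$. We apply the usual energy method to the linearized system,
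with the weight $\tau e^{-K(t+u)}$. This controls the weighted spacetime integral of
\[
|V|^2+KJ|V|^2+K|\Pi V|^2,
\]
where $\Pi$ projects onto $r^\perp$. Taking $K$ large, we can absorb any top-order
source term, however large its coefficient, provided that its $r$-component carries a
factor of $J$.

\subsubsection{Commuting the equations}
The good unknown $\rd^\alpha\Psi+J^{-1}(\rd^\alpha h)\rd_u\Psi$ solves the linearized
system, with a source that involves no more derivatives of $h$ than of $\Psi$. So we
never need extra regularity of the eikonal function. The source has the required
structure because of the identity \eqref{E:key}: the $r$-component of the system is
$J$ times an equation without $u$-derivatives, plus a multiple of the eikonal
equation. Finally, $J^{-1}\rd^\alpha h$ is recovered from the good unknown by a
transport equation.

\subsubsection{Closing the estimates}
Every constant that depends on the order of differentiation is absorbed by $K$. Hence
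the top-order norms grow at most like $\tau^{-3/2}$, whatever the order. Two
integrations in time then give bounded norms, and this replaces the usual hierarchy of
singular energies.

Vorticity and entropy waves are simply components of $\Pi V$. They need separate
attention only in Appendix~\ref{S:app}, where we prove, after the fact, the additional
bounds listed in \cite[Theorem~4.2]{LS}.

\subsection{Related works}

\subsubsection{Multi-dimensional shock formation}
The first constructive results without symmetry are due to Alinhac \cite{Al99}, for
non-degenerate singularities of quasilinear wave equations. Christodoulou \cite{Ch}
removed the non-degeneracy assumption for irrotational flow; see also \cite{CM}. His
method was adapted to nearly plane waves in \cite{SHLW}, and to flows with vorticity
and entropy in \cite{LS18,Sp,LS}. Buckmaster, Shkoller and Vicol \cite{BSV} treated
non-degenerate point singularities in self-similar variables.

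For the solution beyond the first singular time, see \cite{AS22,SV,AS26}. For small
compactly supported data on $\mathbb R^3$, see \cite{KWYY,Wa}. We do not address
these two problems.

\subsubsection{Sources of the method}
The good unknown was introduced by Alinhac \cite{Al89} for rarefaction waves of
first-order systems. Treating $h$ as an unknown, and proving blowup by showing that
$(\Psi,h)$ is smooth while $\rd_uh$ vanishes, is also his idea \cite{Al99}. Both papers
use a Nash--Moser scheme. Using the good unknown for a direct a priori estimate is
familiar from free boundary problems; see, for instance, \cite{MR}.

The closest work in spirit is that of Shkoller and Vicol \cite{SV}. For 2D isentropic
flow with non-degenerate data, they flatten the fast characteristic surfaces in the
same way and prove first-order weighted energy estimates without derivative loss,
using differentiated Riemann variables.

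Weights that vanish at the singular time, and Gr\"onwall arguments in $u$, come from
\cite{Ch}. Exponential weights in $u$ are used in \cite{LS}. The linear system
\eqref{E:ODE} extends a classical one-dimensional device; compare \cite{Jo}.
Section~\ref{S:vort} uses Speck's modified fluid variables \cite{Sp} and follows the
idea of \cite[Section~11]{LS}. Our contribution is the argument of
Section~\ref{S:energy}.

\subsection{Structure of the paper}
\textbf{Sections~\ref{S:setup}} and \textbf{\ref{S:statement}} contain the setup and
the precise theorems. \textbf{Section~\ref{S:eqs}} contains the algebra, and
\textbf{Section~\ref{S:boot}} sets up the bootstrap argument. We prove pointwise
estimates in \textbf{Section~\ref{S:geom}} and the energy estimate in
\textbf{Section~\ref{S:energy}}. The proof of Theorem~\ref{T:rough} is completed in
\textbf{Section~\ref{S:end}}, and it does not use \textbf{Appendix~\ref{S:app}}.

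\section{Geometric setup}\label{S:setup}

We write $x^0=t$ and $y=(x^2,x^3)$. A repeated index $a$ is summed over $\{0,2,3\}$,
and a repeated index $b$ over $\{2,3\}$. For a family $D$ of vectorfields,
$|D^{[i,j]}g|$ is the sum of the absolute values of all $D$-derivatives of $g$ of
orders $i$ through $j$. We also write $D^{\le j}=D^{[0,j]}$ and $D^j=D^{[j,j]}$.

\subsection{The acoustic eikonal function}

\begin{definition}[\textbf{Eikonal function and inverse foliation density}]
We define $u$ and $\mu$ by
\[
Bu=c|\nabla u|,\qquad u|_{t=0}=\mathring\sigma-x^1,\qquad \mu\doteq(Bu)^{-1},
\]
and we set $\mu_\star(t)\doteq\min\{1,\min_{\{t\}\times\Sigma}\mu\}$. The solution is
\emph{regular} on a time interval if $\Psi$ and $u$ are smooth there and
$(t,x)\mapsto(t,u,y)$ is a diffeomorphism.
\end{definition}

For a regular solution, write $x^1=h(t,u,y)$. Let $D=(D_0,D_2,D_3)$ and $\rd_u$ be the
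coordinate vectorfields of $(t,y)$ and $u$ in the geometric coordinates $(t,u,y)$. Set
\[
J\doteq-\rd_uh>0,\qquad h_a\doteq D_ah,\qquad
\jy\doteq\sqrt{1+h_2^2+h_3^2},\qquad \nu\doteq\jy^{-1}(1,-h_2,-h_3).
\]
At $t=0$ we have $h=\mathring\sigma-u$ and $J=1$. The Cartesian derivatives are
\begin{equation}\label{E:cart}
\rd_1=-J^{-1}\rd_u,\qquad \rd_a=D_a+h_aJ^{-1}\rd_u .
\end{equation}
We use the arrays
\[
\Phi\doteq(\Psi,h),\qquad q\doteq(\Psi,h_2,h_3),\qquad z\doteq(\Psi,D\Phi,\rd_u\Phi).
\]
The symbol $\ff$ denotes any smooth array-valued function of $q$. By \eqref{E:cart},
$\mu=J/(c\jy)$, and the eikonal equation reads
\begin{equation}\label{E:eik}
h_0=\lambda(q),\qquad \lambda(q)\doteq v^1-v^bh_b+c\jy .
\end{equation}

\subsection{Vectorfields}
To state the theorems we recall the frame of \cite{LS}:
\begin{gather*}
L\doteq B+c\,\nu\cdot\nabla=D_0-\lambda_{h_b}D_b,\qquad
\bX\doteq\mu(B-L)=\rd_u-\mu c\nu^bD_b,\\
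Y\doteq\rd_2-\nu^2\nu\cdot\nabla=D_2-\nu^2\nu^bD_b,\qquad
Z\doteq\rd_3-\nu^3\nu\cdot\nabla=D_3-\nu^3\nu^bD_b .
\end{gather*}
Let $\cP\doteq(L,Y,Z)$. Since $\nu^1>0$, we have
\begin{equation}\label{E:frames}
\cP=\ff D,\qquad D=\ff\cP,\qquad \bX=\rd_u+J\ff D,\qquad
\mu B=\rd_u+\mu(D_0+v^bD_b).
\end{equation}
At $t=0$, $\bX=\rd_u=-\rd_1$.

\subsection{Higher-order variables and energies}
Let $\theta\doteq e^{-2\rho}\bar\varrho^{-1}\rd p/\rd s$. The modified fluid variables
of \cite{Sp} are
\[
\mathcal C\doteq e^{-\rho}\big\{\curl\Omega+c^{-2}\theta(S\cdot\nabla v-S\dv v)\big\},
\qquad
\mathcal D\doteq e^{-2\rho}\{\dv S-S\cdot\nabla\rho\}.
\]
We abbreviate $W\doteq(\Omega,S)$ and $\Gamma\doteq(\mathcal C,\mathcal D)$.
Vectorfields act on their Cartesian components.

Given $T$, let $\cM$ be the region $0\le t\le T$. Let $\Sigma_t$ and $\cF_u$ be the
level sets of $t$ and $u$ in $\cM$, and let $\ell_{t,u}\doteq\Sigma_t\cap\cF_u$. A
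norm with one of these sets as a subscript is the $L^2$ norm for the coordinate
measure in $(t,u,y)$. A norm without a subscript is taken over $\cM$. Define
\begin{align*}
\mathbb W_N(T)&\doteq
\sup_t\big(\|\bX\cP^N\Psi\|_{\Sigma_t}^2+\|\cP^{N+1}\Psi\|^2_{\Sigma_t}\big)
+\sup_u\|\cP^{N+1}\Psi\|_{\cF_u}^2,\\
\mathbb V_N(T)&\doteq\sup_t\|\sqrt\mu\,\cP^N(W,\Gamma)\|_{\Sigma_t}^2
+\sup_u\|\cP^N(W,\Gamma)\|^2_{\cF_u}.
\end{align*}

\section{Assumptions on the data and statement of the main theorems}\label{S:statement}

\subsection{Assumptions on the data}
Fix an integer $n\ge22$, and set $k\doteq n-10$. Fix also
$\mathring\sigma,\mathring\delta>0$ and a compact set $\mathcal K$ of states. We
consider smooth data with values in $\mathcal K$ that vanish for
$|x^1|\ge\mathring\sigma$ and satisfy
\begin{gather}
\|\bX^{[1,2]}\Rp\|_{L^\infty(\Sigma_0)}\le\mathring\delta,\qquad
\delta_\star\doteq\max_{\Sigma_0}\tfrac12(1+c^{-1}c_{;\rho})\bX\Rp>0,\label{A:1}\\
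\|\cP^{[1,k+1]}\Psi\|_{L^\infty(\Sigma_0)},\ \
\|\cP^{[1,k]}\bX\Psi\|_{L^\infty(\Sigma_0)},\ \
\|\cP^{[1,n+1]}\Psi\|_{\Sigma_0},\ \
\|\cP^{[1,n]}\bX\Psi\|_{\Sigma_0}\ \le\ep.\label{A:2}
\end{gather}
Time derivatives are computed from the equations. We set
\[
T_0\doteq2\delta_\star^{-1},\qquad
\ep_1\doteq\|\cP^{\le k}W\|_{L^\infty(\Sigma_0)}+\|\cP^{\le n}(W,\Gamma)\|_{\Sigma_0},
\]
and we assume nothing about $\ep_1$. Implicit constants, and the required smallness of
$\ep$, depend only on the equation of state, $\bar\varrho$, $\mathcal K$, $n$,
$\mathring\sigma$, $\mathring\delta$ and an upper bound for $\delta_\star^{-1}$.

\subsection{Statement of the main theorems}

\begin{theorem}[\textbf{Regularity in the geometric coordinates}]\label{T:reg}
Assume \eqref{A:1}--\eqref{A:2} with $\ep$ sufficiently small, and suppose that the
solution is regular on $[0,T_1)$, where $T_1\le T_0$. Then the following hold.
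\begin{enumerate}
\item On $[0,T_1)$, with the differences taken at fixed $(u,y)$,
\[
|\cP^{[1,k+2]}\Psi|+|\cP^{[1,k]}\bX\Psi|+\big|\Psi-\Psi|_{t=0}\big|
+\big|\bX\Psi-\bX\Psi|_{t=0}\big|\ls\ep.
\]
\item The functions $\Psi$, $h$, $\mu$ and $W$ extend to $C^\infty$ functions of
$(t,u,y)\in[0,T_1]\times\mathbb R\times\mathbb T^2$. If $\inf_{[0,T_1)}\mu_\star>0$,
then the solution is regular on a longer interval.
\item For $T<T_1$ and $1\le N\le n$, we have $\mathbb W_N(T)\ls\ep^2e_N(T)$, where
\[
e_N\doteq1\quad\text{if }N\le n-3,\qquad
e_N\doteq\mu_\star^{-4}\quad\text{if }N\ge n-2.
\]
\item For $T<T_1$ and $0\le N\le n$, we have $\mathbb V_N(T)\ls\ep_1^2e_N(T)$.
Moreover, $\Gamma$ extends as in (2), and
\[
|\cP^{\le k+2}W|+|\cP^{\le k+1}\Gamma|+|\cP^{\le k}\bX W|\ls\ep_1 .
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[\textbf{The shock at the first singular time}]\label{T:shock}
Assume \eqref{A:1}--\eqref{A:2} with $\ep$ sufficiently small. Then the maximal
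interval on which the solution is regular is $[0,\Ts)$, where
\[
\Ts=(1+O(\ep))\,\delta_\star^{-1}<T_0 .
\]
Thus Theorem~\ref{T:reg} applies with $T_1=\Ts$. The zero set of $\mu$ in
$\Sigma_{\Ts}$ is not empty, and $|\rd_1\Rp|\to\infty$ as any of its points is
approached from $\{t<\Ts\}$. Near every other point of $\Sigma_{\Ts}$, the solution is
a smooth function of the Cartesian coordinates in $\{t\le\Ts\}$.
\end{theorem}

\begin{remark}[\textbf{Comparison with the statements of Luk and Speck}]\label{R:compare}
Theorems~4.2 and 4.3 of \cite{LS} follow, with $M_*=6$ and $N_{top}=n$.
\begin{itemize}
\item Their hypotheses contain \eqref{A:1}--\eqref{A:2} and give $\ep_1\ls\ep^{3/2}$.
Their amplitude $\mathring\alpha\ge\ep^{1/2}$ is small, so $\mathcal K$ can be taken
to be a fixed ball.
\item Their parameter $\mathring\delta_*$ has an extra factor $c^{-1}$ inside the
maximum. So it equals $(1+O(\mathring\alpha))\delta_\star$, with a constant that
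depends only on the equation of state and $\bar\varrho$. By Theorem~\ref{T:shock}, the
condition $T_1\le T_0$ is no restriction.
\item Their pointwise estimates follow from parts (1) and (4), together with their
assumptions on the initial values of $\Psi$ and $\bX\Psi$.
\item We will see that $\mu\ls1$ and that $q$ stays in a compact set. Hence our
$\mathbb W_N$ dominates their wave energy, and our $\mathbb V_N$ dominates their four
transport energies. In place of $e_N$ they have
$\max\{1,\mu_\star^{-2M_*+2(n-N)+d}\}$ with $d\le2.8$, which is at least $e_N$.
\end{itemize}
\end{remark}

\section{The equations in geometric coordinates and their structure}\label{S:eqs}

In the variables $(p,v,s)$, the system \eqref{E:Euler} takes the symmetric form
\begin{equation}\label{E:prim}
(\varrho c^2)^{-1}Bp+\dv v=0,\qquad\varrho Bv+\nabla p=0,\qquad Bs=0.
\end{equation}
Multiplying by the transposed Jacobian of $\Psi\mapsto(p,v,s)$, we obtain
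$\sum_{i=0}^3A^i(\Psi)\rd_i\Psi=0$, with symmetric $A^i$ and $A^0>0$. By
\eqref{E:cart}, $J$ times this system is
\begin{equation}\label{E:sys}
\cE\doteq JA^aD_a\Psi+\cA\,\rd_u\Psi=0,\qquad \cA\doteq h_aA^a-A^1 .
\end{equation}
The characteristic speeds in the direction $\nu$ are $v\cdot\nu\pm c$ and, three
times, $v\cdot\nu$. When \eqref{E:eik} holds, the matrix
\[
\cA=\jy\Big\{(v\cdot\nu+c)A^0-\sum_{i=1}^3\nu^iA^i\Big\}
\]
is therefore positive semidefinite with a one-dimensional kernel. The kernel consists
of the variations $\delta v=c\nu\,\delta\rho$, $\delta s=0$. We span it by the vector
$r=r(q)$ whose $\Rp$-component is $1$.

Let $\Pi$ be the orthogonal projection onto $r^\perp$. Let $\cA^+$ be the inverse of
$\cA$ on $r^\perp$, extended by zero, so that $\cA\cA^+=\Pi$. Both are smooth
functions of $q$. Set
\[
\omega\doteq r\cdot A^0r,\qquad
\kappa\doteq\lambda_\Psi r=\frac{\jy}{1+\nu^1}(1+c^{-1}c_{;\rho}),\qquad
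\phi\doteq\rd_u\Rp .
\]
Then $\delta_\star=\max_{\Sigma_0}\kappa\phi$.

We write $A^a_\Psi[V]$ and $\cA_\Psi[V]$ for derivatives with respect to $\Psi$ in the
direction $V$, at fixed $Dh$. Differentiate the identity
$(\lambda A^0+h_bA^b-A^1)r=0$ with respect to $h_b$ and to $\Psi$, and take the inner
product with $r$. This gives
\begin{equation}\label{E:eig}
(r\cdot A^ar)D_a=\omega L,\qquad r\cdot\cA_\Psi[V]r=-\omega\lambda_\Psi V .
\end{equation}
Finally, $J$ times the linearization of the Cartesian system is the operator
\[
\cL V\doteq JA^aD_aV+\cA\,\rd_uV+\cB V,\qquad
\cB V\doteq\cA_\Psi[V]\rd_u\Psi+JA^a_\Psi[V]D_a\Psi .
\]
Differentiating the Cartesian system in $x^1$ shows that $\cL\rd_1\Psi=0$.

\begin{lemma}[\textbf{The transversal derivatives}]\label{L:trans}
A regular solution satisfies
\begin{gather}
\rd_u\Psi=\phi\,r+J\ff D\Psi,\qquad W=\ff D\Psi,\label{E:du}\\
LJ=-\lambda_\Psi\rd_u\Psi=-\kappa\phi+J\ff D\Psi,\qquad
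L\phi=\phi\,\ff Dq+J(\ff D^2\Psi+\ff Dq\,D\Psi).\label{E:ODE}
\end{gather}
\end{lemma}

\begin{proof}
The vector $\rd_u\Psi-\phi r$ has first component zero, and $\cA$ is injective on such
vectors. Since $\cA(\rd_u\Psi-\phi r)=-JA^aD_a\Psi$, we get the first identity. By
\eqref{E:cart}, $\nabla\Psi$ is then a multiple of $\nu\otimes r$ plus $\ff D\Psi$.
The first term contributes nothing to $\curl v$ or $\nabla s$, so $W=\ff D\Psi$.

The equation for $LJ$ is the $u$-derivative of \eqref{E:eik}. For the last equation,
let $\psi\doteq-\phi/J$ and $V\doteq\rd_1\Psi=\psi r+\ff D\Psi$. Then
$\lambda_\Psi V=J^{-1}LJ$, so \eqref{E:eig} gives
\[
r\cdot JA^aD_aV=\omega JL\psi+J\psi\,\ff Dq+J\ff D(\ff D\Psi),\qquad
r\cdot\cB V=\omega\psi LJ+J\ff D\Psi\,V .
\]
The two left-hand sides add up to $r\cdot\cL V=0$, and $JL\psi+\psi LJ=-L\phi$.
\end{proof}

We now regard $\cE$ and the two scalar expressions
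\[
\cE_r\doteq r\cdot A^aD_a\Psi,\qquad \cE_h\doteq h_0-\lambda(q)
\]
as smooth functions of $z$. All three vanish on a regular solution, and the last two
contain no $u$-derivatives. A prime denotes linearization at the solution. For
example, $\cE_h'[\delta\Phi]=L\delta h-\lambda_\Psi\delta\Psi$.

\begin{lemma}[\textbf{The good unknown}]\label{L:good}
Given any smooth $\delta\Phi=(\delta\Psi,\delta h)$, let $\eta\doteq\delta h/J$ and
$\dot\Psi\doteq\delta\Psi+\eta\,\rd_u\Psi$. Then
\begin{gather}
\cL\dot\Psi=\cE'[\delta\Phi],\qquad
JL\eta=\lambda_\Psi\dot\Psi+\cE_h'[\delta\Phi],\label{E:good}\\
r\cdot\cE'[\delta\Phi]=J\,\cE_r'[\delta\Phi]
+(r\cdot A^0\rd_u\Psi)\,\cE_h'[\delta\Phi].\label{E:key}
\end{gather}
\end{lemma}

\begin{proof}
Linearizing \eqref{E:sys} gives
\begin{equation}\label{E:lin}
\cE'[\delta\Phi]=\cL\delta\Psi+(D_a\delta h)A^a\rd_u\Psi-(\rd_u\delta h)A^aD_a\Psi .
\end{equation}
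Since $\cL\rd_1\Psi=0$ and $\cA\rd_1\Psi=A^aD_a\Psi$, the last two terms equal
$\cL(-\delta h\,\rd_1\Psi)=\cL(\eta\,\rd_u\Psi)$. This is the first identity. The
second follows from $JL\eta=L\delta h-\eta LJ$ and $LJ=-\lambda_\Psi\rd_u\Psi$.

Finally, $\cA r=\cE_hA^0r$ for every value of $z$. Hence
$r\cdot\cE=J\cE_r+(r\cdot A^0\rd_u\Psi)\cE_h$ identically in $z$. Linearizing this at
a common zero of $\cE$, $\cE_r$ and $\cE_h$ gives \eqref{E:key}.
\end{proof}

\section{The bootstrap assumption and statement of the main a priori estimate}\label{S:boot}

In Sections~\ref{S:boot}--\ref{S:energy}, the solution is regular on $[0,T]$, where
$0<T\le T_0$.

\subsection{Localization and the small derivatives}
By finite speed of propagation, $\Psi=0$ and $u=\mathring\sigma+t-x^1$ when
$|x^1|\ge\mathring\sigma+t$. So $\Psi=0$ and $h=\mathring\sigma+t-u$ unless
$0<u<U_0\doteq2\mathring\sigma+2T_0$. From now on we restrict $u$ to $[0,U_0]$. Define
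\[
\bT_j\doteq|D^{[1,j]}\Psi|+|D^{[2,j]}h|,\qquad
\Theta_j\doteq\bT_j+|D^{[1,j-1]}\rd_u\Psi|+|D^{[2,j-1]}J| .
\]
These quantities vanish for a simple plane wave. For $j\ge1$, every entry of $D^jz$ is
bounded by $\Theta_{j+1}$, with the single exception of $DJ$. Integration from $u=0$
and Sobolev embedding on $\mathbb T^2$ give
\begin{equation}\label{E:sob}
\|\bT_j\|_{\ell_{t,u}}\ls\|\Theta_{j+1}\|_{\Sigma_t},\qquad
\|\bT_j\|_{L^\infty(\Sigma_t)}\ls\|\Theta_{j+3}\|_{\Sigma_t}.
\end{equation}

We estimate all products in the same way. When $N+1$ derivatives are distributed over
several factors, at most one factor receives more than $(N+1)/2$ of them. We bound the
other factors in $L^\infty$. Note that $(n+2)/2\le k$.

\begin{lemma}[\textbf{Changing frames}]\label{L:frames}
Let $j\le n+1$ and $P_j\doteq|\cP^{[1,j]}\Psi|+|\cP^{[1,j-1]}\bX\Psi|$.
\begin{enumerate}
\item Suppose that $q$ lies in a fixed compact set and that
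$|z|+|DJ|+\Theta_{k+1}\ls1$. Then, for any function $g$,
\begin{gather*}
P_j+|\bX\cP^{[1,j-1]}\Psi|\ls\Theta_j,\qquad|\cP^{[1,j]}\Psi|\ls\bT_j,\\
|\cP^{\le j}g|\ls|D^{\le j}g|+\bT_j|D^{\le10}g| .
\end{gather*}
The last bound also holds with $\cP$ and $D$ exchanged.
\item On $\Sigma_0$, we have $|z|+|DJ|\ls1$, $\Theta_j\ls P_j$ and
$|D^{[2,j]}h|\ls\bT_{j-1}$. In particular,
\begin{equation}\label{E:data}
\|\Theta_{k+1}\|_{L^\infty(\Sigma_0)}+\|\Theta_{n+1}\|_{\Sigma_0}\ls\ep .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{E:frames}, $\cP^jg$ is a sum of terms
$\ff\,D^{j_1}q\cdots D^{j_l}q\,D^{j_0}g$ with $j_0\ge1$ and $j_0+\dots+j_l=j$. The same
holds for $D^jg$, with $\cP^{j_0}g$ as the last factor. If some $j_i$ with $i\ge1$
exceeds $k$, then $j_0\le10$. Part (1) follows from these expansions and
$\bX=\rd_u+J\ff D$.

On $\Sigma_0$, the bound for $z$ and $DJ$ follows from $J=1$,
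\eqref{A:1}--\eqref{A:2} and Lemma~\ref{L:trans}. We prove the other bounds by
induction on $j$. The case $j=1$ is \eqref{E:frames}. If they hold for $j-1$, then
$\Theta_{\min\{j-1,k+1\}}\ls1$ by \eqref{A:2}.

Consider a derivative of $h$ of order $j$ that occurs in $\Theta_j$. If it contains no
$D_0$, it vanishes on $\Sigma_0$. Otherwise, by \eqref{E:eik}, it has the form
\[
\rd^\gamma D_0h=\lambda_{h_b}\rd^\gamma D_bh+O(\Theta_{j-1}),
\]
and the error is $O(\bT_{j-1})$ if $\rd^\gamma$ contains no $\rd_u$. By induction on
the number of factors $D_0$, the derivative itself obeys the same bound as the error.
Now expand $D^j\Psi$ and $D^{j-1}\rd_u\Psi=D^{j-1}(\bX\Psi+J\ff\cP\Psi)$ as above. They
are $O(P_j+\Theta_{j-1})$, which completes the induction.
\end{proof}

\subsection{The main a priori estimate}
Our only bootstrap assumption is
\begin{equation}\label{BA}
\bT_{k+2}\le\ep^{1/2}\quad\text{on }\cM .
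\end{equation}

\begin{theorem}[\textbf{The main a priori estimate}]\label{T:boot}
If $\ep$ is sufficiently small and \eqref{BA} holds, then $\bT_{n-4}\ls\ep$ on $\cM$.
\end{theorem}

We assume \eqref{BA} throughout the next two sections. All constants are independent
of $T$.

\section{Pointwise estimates for the geometry}\label{S:geom}

\begin{lemma}[\textbf{$L^\infty$ estimates for the transversal derivatives}]\label{L:low}
Suppose that $\bT_{k+2}\le\zeta$ on $\cM$, where $\ep\le\zeta\le\ep^{1/2}$. Then $q$
stays in a fixed compact set, and
\[
|D^{\le k}z|+|\rd_uz|\ls1,\qquad \Theta_{k+1}+|D_2J|+|D_3J|\ls\zeta .
\]
\end{lemma}

\begin{proof}
The first claim holds because $|D_0q|\ls\zeta$. Apply $D^\gamma$, $|\gamma|\le k$, to
\eqref{E:ODE}. The result is a linear system for $D^{\le k}(J,\phi)$ along the integral
curves of $L$. Apart from the undifferentiated factor $\kappa$, its coefficients are
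$O(\zeta)$, including those that come from $[L,D^\gamma]$. By
Lemma~\ref{L:frames}(2) and Gr\"onwall's inequality, $|D^{\le k}(J,\phi)|\ls1$.
Therefore
\[
LD^\gamma\phi=O(\zeta),\qquad LD^\gamma J=-\kappa D^\gamma\phi+O(\zeta).
\]
Integrating the first equation and using \eqref{E:data} gives
$|D^{[1,k]}\phi|\ls\zeta$. The second then gives
$|D^{[2,k]}J|+|D_2J|+|D_3J|\ls\zeta$. The bounds for $D^{\le k}\rd_u\Psi$ follow from
\eqref{E:du}.

Finally, apply $\rd_u$ to \eqref{E:ODE}. Then $\rd_u(J,\phi)$ solves the same linear
system, with a source that depends only on $D^{\le2}z$. Its initial values are bounded
by \eqref{A:1}. So it is bounded, and by \eqref{E:du} so is $\rd_uz$.
\end{proof}

Fix a constant $\Lambda\ge1$ such that $|D_0J|\le\Lambda$, and define
\[
m\doteq\min_{\Sigma_T}J\in(0,1],\qquad \tau(t)\doteq T-t+m/\Lambda .
\]
Note that $m\approx\mu_\star(T)$.

\begin{lemma}[\textbf{Comparison of $J$ with the weight}]\label{L:tau}
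On $\cM$, we have $m\ls\tau\ls J\ls1$ and $2J/\tau+LJ\gtrsim1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:low}, $|D_0^2J|+|LJ-D_0J|\ls\ep^{1/2}$. Compare $J$ with its linear
interpolant between the times $0$ and $T$. For small $\ep$, this gives
\[
J\ge\frac{T-t}T+\frac{mt}T-C\ep^{1/2}t(T-t)\ge\frac{T-t}{2T}+\frac{mt}{T}
\ge\max\Big\{\frac{T-t}{2T_0},\frac m2\Big\}\gtrsim\tau .
\]
By Taylor's formula, $m\le J+(T-t)D_0J+C\ep^{1/2}\tau^2$. Since
$(m/\Lambda)D_0J\ge-m$, it follows that $J+\tau D_0J\ge-C\ep^{1/2}\tau^2$. Hence
$2J/\tau+LJ\ge J/\tau-C\ep^{1/2}\gtrsim1$.
\end{proof}

\section{Energy estimates for the fluid variables}\label{S:energy}

Let $w\doteq\tau e^{-K(t+u)}$, where $K$ is large. Until we fix $K$, implicit
constants are \emph{independent of $K$}.

\subsection{Two linear estimates}

\begin{lemma}[\textbf{The linearized system}]\label{L:linear}
Suppose that $V$ is smooth and vanishes at $u=0$, and that
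\[
|\Pi\cL V|\ls F_1,\qquad|r\cdot\cL V|\ls JF_1+F_0
\]
for some functions $F_0,F_1\ge0$. Then, for all large $K$,
\[
\sup_t\|w\sqrt J\,V\|_{\Sigma_t}+\sup_u\|w\Pi V\|_{\cF_u}+\|wV\|
\ls\|V\|_{\Sigma_0}+K^{-1/2}\|wF_1\|+\|wF_0\| .
\]
\end{lemma}

\begin{proof}
Since $D_aJ+\rd_uh_a=0$, we have
\[
2w^2V\cdot\cL V=D_a(w^2J\,V\cdot A^aV)+\rd_u(w^2V\cdot\cA V)+w^2I,
\]
where
\begin{align*}
I&\doteq(2J/\tau+2KJ)\,V\cdot A^0V+2K\,V\cdot\cA V+Q(V),\\
Q(V)&\doteq2V\cdot\cB V-V\cdot\big(JD_aA^a+\cA_\Psi[\rd_u\Psi]\big)V .
\end{align*}
The quadratic form $Q$ has bounded coefficients. By \eqref{E:eig} and
Lemma~\ref{L:trans},
\[
Q(r)=-2\omega\kappa\phi+\omega\kappa\phi+O(J)=\omega LJ+O(J).
\]
Hence $Q(V)=(LJ)\,V\cdot A^0V+O(J|V|^2+|V||\Pi V|)$. We also have
$V\cdot\cA V\gtrsim|\Pi V|^2$. So Lemma~\ref{L:tau} and Young's inequality give, for
large $K$,
\[
I\gtrsim|V|^2+KJ|V|^2+K|\Pi V|^2 .
\]
On the other hand,
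\[
|V\cdot\cL V|\ls(|\Pi V|+J|V|)F_1+|V|F_0\ls\sqrt I\,(K^{-1/2}F_1+F_0).
\]
Integrate over $[0,t]\times[0,u]\times\mathbb T^2$ and apply Young's inequality again.
\end{proof}

\begin{lemma}[\textbf{Transport along $L$}]\label{L:L}
If $|JLg|\ls JF_1+F_0$, then for all large $K$ and every $u$,
\[
\sup_t\|w\sqrt\tau\,g\|_{\ell_{t,u}}+\|wg\|_{\cF_u}
\ls\|g\|_{\ell_{0,u}}+K^{-1/2}\|wF_1\|_{\cF_u}+\|wF_0\|_{\cF_u}.
\]
The same estimate holds with $\ell_{t,u}$ and $\cF_u$ replaced by $\Sigma_t$ and $\cM$.
\end{lemma}

\begin{proof}
Since $\tau\ls J$, we have
\[
L(\tau w^2g^2)+(3+2K\tau)w^2g^2=2\tau w^2g\,Lg\ls w^2|g|(\tau F_1+F_0).
\]
Integrate over $[0,t]\times\mathbb T^2$ and apply Young's inequality. The divergence
of $L$ in $(t,y)$ is bounded, so its contribution is absorbed by the term $2K\tau$.
For the last claim, square the estimate and integrate in $u$.
\end{proof}

\subsection{The commuted equations}
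Let $N\ge n$, and assume that
\begin{equation}\label{E:half}
|D^jz|\le\Lambda_N\quad\text{on }\cM\quad\text{for }j\le(N+1)/2 .
\end{equation}
In the rest of this section, constants may depend on $N$ and $\Lambda_N$. For $N=n$,
\eqref{E:half} holds by Lemma~\ref{L:low}. We use larger values of $N$ only to prove
$C^\infty$ regularity.

Let $\rd^\alpha$ range over the operators $\rd D^\beta$ with $|\beta|=N$ and
$\rd\in\{D_0,D_2,D_3,\rd_u\}$. Let $\eta_\alpha$ and $\dot\Psi_\alpha$ be the
quantities of Lemma~\ref{L:good} for $\delta\Phi=\rd^\alpha\Phi$. Set
\[
G_\beta\doteq\cE'[D^\beta\Phi],\qquad
V_\alpha\doteq\begin{cases}
\dot\Psi_\alpha&\text{if }\rd\ne\rd_u,\\
\dot\Psi_\alpha-\cA^+G_\beta&\text{if }\rd=\rd_u,
\end{cases}
\qquad \Xi\doteq\Theta_{N+1}+\sum_\alpha|\eta_\alpha| .
\]
The correction $\cA^+G_\beta$ is of lower order. It removes the source terms with two
$u$-derivatives, on which we have made no high-order assumptions.

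\begin{lemma}[\textbf{The source terms}]\label{L:source}
We have $|G_\beta|\ls\Theta_N$ and
\[
|\Pi\cL V_\alpha|\ls\Xi,\qquad |r\cdot\cL V_\alpha|\ls J\Xi+\Theta_N,\qquad
|JL\eta_\alpha|\ls J\Xi+\Theta_N+|V_\alpha| .
\]
\end{lemma}

\begin{proof}
\pfstep{Step 1: The full system}
Apply $D^\beta$ to $\cE(z)=0$. By the chain rule, $G_\beta$ is a linear combination of
the terms
\[
\cE^{(l)}(z)(D^{\gamma_1}z,\dots,D^{\gamma_l}z),\qquad
l\ge2,\quad\gamma_i\neq0,\quad\gamma_1+\dots+\gamma_l=\beta .
\]
Here $|\gamma_i|\le N-1$, so every factor other than $DJ$ is bounded by $\Theta_N$.
Since $\cE$ is affine in $J$, the factor $DJ$ occurs at most once in each product. We
keep the factor of highest order other than $DJ$, and we bound the rest by
\eqref{E:half}. The same argument applies after one more $D$-derivative. Thus
\[
|G_\beta|\ls\Theta_N,\qquad|DG_\beta|\ls\Theta_{N+1}.
\]
Next, differentiate $G_\beta=\cE^{(1)}(z)D^\beta z$. Since $\rd z$ is bounded by
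Lemma~\ref{L:low}, we get
\begin{equation}\label{E:s1}
\cL\dot\Psi_\alpha=\cE'[\rd D^\beta\Phi]
=\rd G_\beta-\cE^{(2)}(z)(\rd z,D^\beta z)=\rd G_\beta+O(\Theta_{N+1}).
\end{equation}

\pfstep{Step 2: The $r$-component}
Apply $\rd^\alpha$ to $\cE_r=0$ and to $\cE_h=0$. As in Step~1,
$\cE_r'[\rd^\alpha\Phi]$ is a sum of products of at least two factors
$\rd^\gamma(q,D\Psi)$ with $1\le|\gamma|\le N$. The same holds for
$\cE_h'[\rd^\alpha\Phi]$, with factors $\rd^\gamma q$ only.

At most one factor in each product contains $\rd_u$. If $\rd^\gamma=\rd_u$, that factor
is bounded. Every other factor satisfies
\[
|\rd^\gamma(q,D\Psi)|\ls\Theta_{N+1},\qquad|\rd^\gamma q|\ls\Theta_N+J\Xi,
\]
because a derivative of $h$ of order $N+1$ equals $J\eta_{\alpha'}$ for some
$\alpha'$. Hence
\begin{equation}\label{E:s2}
|\cE_r'[\rd^\alpha\Phi]|\ls\Xi,\qquad|\cE_h'[\rd^\alpha\Phi]|\ls J\Xi+\Theta_N .
\end{equation}
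Now \eqref{E:key} gives $|r\cdot\cL\dot\Psi_\alpha|\ls J\Xi+\Theta_N$, and
\eqref{E:good} gives the bound for $JL\eta_\alpha$. Together with \eqref{E:s1}, this
proves the lemma when $\rd\ne\rd_u$.

\pfstep{Step 3: The case $\rd=\rd_u$}
Since $\cA\cA^+=\Pi$, Step~1 gives
\[
\cL(\cA^+G_\beta)=\Pi\,\rd_uG_\beta+O(J\Theta_{N+1}+\Theta_N).
\]
The first term cancels $\rd_uG_\beta$ in the $\Pi$-component of \eqref{E:s1}, and it
does not contribute to the $r$-component.
\end{proof}

\subsection{The main energy estimate}

\begin{proposition}[\textbf{The top-order estimate and its consequences}]\label{P:main}
Assume \eqref{E:half}, and let $\mathring E\doteq\|\Theta_{N+1}\|_{\Sigma_0}$. Then,
for all $t\le T$, all $u$ and all $\alpha$,
\begin{gather}
\tau^{3/2}\|\Theta_{N+1}\|_{\Sigma_t}+\|\tau\Theta_{N+1}\|
+\|\tau\Pi V_\alpha\|_{\cF_u}\ls\mathring E,\label{E:top}\\
\|\Theta_{N-1}\|_{\Sigma_t}+\|\bT_{N-4}\|_{L^\infty(\Sigma_t)}\ls\mathring E.
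\label{E:below}
\end{gather}
\end{proposition}

\begin{proof}
Let $\mathcal X\doteq\mathring E+K^{-1/2}\|w\Xi\|$. This is finite because the
solution is regular on $[0,T]$.

Every derivative $g$ that occurs in $\Theta_N$ satisfies $|Lg|\ls\Xi$. So
Lemma~\ref{L:L}, with $F_0=0$, gives $\|w\Theta_N\|\ls\mathcal X$. Next,
Lemmas~\ref{L:source} and \ref{L:linear} give
\[
\sup_t\|w\sqrt J\,V_\alpha\|_{\Sigma_t}+\sup_u\|w\Pi V_\alpha\|_{\cF_u}
+\|wV_\alpha\|\ls\mathcal X .
\]
Then Lemmas~\ref{L:source} and \ref{L:L} give
\[
\sup_t\|w\sqrt\tau\,\eta_\alpha\|_{\Sigma_t}+\|w\eta_\alpha\|\ls\mathcal X .
\]
Since $\rd^\alpha h=J\eta_\alpha$ and
$\rd^\alpha\Psi=\dot\Psi_\alpha-\eta_\alpha\rd_u\Psi$, we have
\[
\Xi\ls\Theta_N+\sum_\alpha(|V_\alpha|+|\eta_\alpha|).
\]
Therefore $\|w\Xi\|\ls\mathring E+K^{-1/2}\|w\Xi\|$. We fix $K$ so large that the last
term is absorbed. Then $\mathcal X\ls\mathring E$ and $w\approx\tau$.
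Lemma~\ref{L:L} also bounds $\|w\sqrt\tau\,\Theta_N\|_{\Sigma_t}$, and $\tau\ls J$, so
\eqref{E:top} follows.

Integrating in $t$ gives $\|\Theta_N\|_{\Sigma_t}\ls\mathring E\tau^{-1/2}$. A second
integration gives $\|\Theta_{N-1}\|_{\Sigma_t}\ls\mathring E$. The $L^\infty$ bound
follows from \eqref{E:sob}.
\end{proof}

\section{Putting everything together}\label{S:end}

\begin{proof}[Proof of Theorem~\ref{T:boot}]
Use \eqref{E:below} with $N=n$, together with \eqref{E:data}.
\end{proof}

\begin{proof}[Proof of parts (1) and (2) of Theorem~\ref{T:reg}]
\pfstep{Step 1: The estimates}
By \eqref{E:data} and \eqref{E:sob}, the inequality in \eqref{BA} is strict at $t=0$.
Since $k+2\le n-4$, Theorem~\ref{T:boot} and continuity show that \eqref{BA} holds for
every $T<T_1$. Lemma~\ref{L:low}, with $\zeta=C\ep$, now gives
\begin{equation}\label{E:final}
\bT_{n-4}+\Theta_{k+1}\ls\ep\quad\text{on }[0,T_1).
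\end{equation}
Part (1) follows from Lemma~\ref{L:frames} and an integration in $t$.

\pfstep{Step 2: Smoothness}
In this step, ``bounded'' means bounded on $[0,T_1)$ by a constant that may depend on
all derivatives of the data.

Suppose that \eqref{E:half} holds on $[0,T_1)$ for some $N\ge n$. By
Proposition~\ref{P:main}, $\bT_{N-4}$ is bounded. Commuting \eqref{E:ODE} with
$D^{\le N-6}$ and using Gr\"onwall's inequality and \eqref{E:du}, we see that
$D^{\le N-6}z$ is bounded. Since $N-6\ge(N+2)/2$, \eqref{E:half} holds for $N+1$. No
further smallness of $\ep$ was used. So every $D$-derivative of $z$ is bounded.

Next, let $i\ge1$, and suppose that every $D$-derivative of $\rd_u^{\le i-1}z$ is
bounded. Commuting \eqref{E:ODE} with $\rd_u^{\le i}D^{\le j}$ gives a linear system for
$\rd_u^{\le i}D^{\le j}(J,\phi)$ with bounded coefficients. By Gr\"onwall's inequality
and \eqref{E:du}, every $D$-derivative of $\rd_u^iz$ is bounded.

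By induction, $\Phi$ extends smoothly to $t=T_1$. So do $\mu=J/(c\jy)$ and
$W=\ff D\Psi$.

\pfstep{Step 3: Continuation}
If $\inf\mu_\star>0$, then $J>0$ on $\Sigma_{T_1}$, so $(t,u,y)\mapsto(t,h,y)$ is a
diffeomorphism up to $t=T_1$. Thus $\Psi$ and $u$ are smooth on $[0,T_1]\times\Sigma$.
Local existence for \eqref{E:Euler} and for the eikonal equation continues them, and
$\rd_1u$ stays negative for a short time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:shock}]
Let $\Ts$ be the supremum of the times $T\le T_0$ such that the solution is regular on
$[0,T]$. By \eqref{E:ODE} and \eqref{A:2}, $D_0J=-\kappa\phi+O(\ep)$ on $\Sigma_0$. By
\eqref{E:final}, $D_0^2J$ and $D_0\phi$ are $O(\ep)$. Hence, for $t\le\Ts$,
\begin{equation}\label{E:J}
J=1-t\,(\kappa\phi)|_{t=0}+O(\ep),\qquad\phi=\phi|_{t=0}+O(\ep).
\end{equation}
In particular, $0\le\min_{\Sigma_t}J=1-\delta_\star t+O(\ep)$, so $\Ts<T_0$. By
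Theorem~\ref{T:reg}(2), the minimum of $J$ on $\Sigma_{\Ts}$ must be zero. This gives
the formula for $\Ts$.

At a zero of $J$, \eqref{E:J} shows that $(\kappa\phi)|_{t=0}\ge1/(2T_0)$, and hence
that $|\phi|\gtrsim1$. Therefore $|\rd_1\Rp|=|\phi|/J$ tends to infinity at that
point. Near a point at which $J>0$, the change of coordinates is a diffeomorphism. So
the solution is smooth there in the Cartesian coordinates as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:rough}]
Take $n=22$. In geometric coordinates, the background solution is
\[
\Psi=(\mathcal R_0(\mathring\sigma-u),0,0,0,0),\qquad h=\mathring\sigma-u+t(v^1+c).
\]
So the quantities in \eqref{A:2} vanish for it. For general data, these quantities are
polynomials in the spatial derivatives of $\Psi|_{t=0}$, with coefficients that are
smooth in $\Psi$. Their total order is at most $23$, and at most $13$ for those
measured in $L^\infty$.

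By Sobolev embedding, the perturbed data therefore satisfy \eqref{A:2} with $C\ep$ in
place of $\ep$. They satisfy \eqref{A:1} with $\delta_\star=\delta_{(bkg)}+O(\ep)$.
Now apply Theorem~\ref{T:shock} and Theorem~\ref{T:reg}(2).
\end{proof}

\appendix

\section{Proof of the supplementary estimates}\label{S:app}

Here we prove parts (3) and (4) of Theorem~\ref{T:reg}. We fix $T<T_1$ and use
Sections~\ref{S:geom} and \ref{S:energy} with $N=n$, so that $\mathring E\ls\ep$.
Recall that $J\gtrsim\tau\gtrsim m\approx\mu_\star(T)$. In each energy estimate below,
$K$ is chosen afresh.

\subsection{The fluxes of the fluid variables}
By Proposition~\ref{P:main} and \eqref{E:sob},
\begin{equation}\label{E:known}
\|\Theta_{n-1}\|_{\Sigma_t}+\|\bT_{n-2}\|_{\cF_u}+\|\tau\bT_n\|_{\cF_u}\ls\ep,\qquad
\|\Theta_{n+1}\|_{\Sigma_t}\ls\ep m^{-3/2}.
\end{equation}
In view of Lemma~\ref{L:frames}, part (3) follows from these bounds and the next
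lemma.

\begin{lemma}[\textbf{The top-order flux}]
For every $u$, we have $\|\bT_{n+1}\|_{\cF_u}\ls\ep m^{-2}$.
\end{lemma}

\begin{proof}
Fix $\beta$, and write $V_a$ and $V_u$ for the vectors $V_\alpha$ that belong to
$D_aD^\beta$ and $\rd_uD^\beta$. By \eqref{E:lin} and \eqref{E:sys},
\[
JA^aV_a+\cA V_u=(1-\Pi)G_\beta-\cB D^\beta\Psi .
\]
By \eqref{E:key} and the chain rule, $r\cdot G_\beta=O(\bT_n)$. So the right-hand side
is $O(\bT_n)$.

The vectors $A^0r$, $A^2r$ and $A^3r$ are linearly independent. Indeed, suppose that
$\xi_aA^ar=0$, and put $\xi=(0,\xi_2,\xi_3)$. The momentum equation in \eqref{E:prim}
gives $(\xi_0+v\cdot\xi)\nu+c\,\xi=0$. Since $\nu^1>0$, all the $\xi_a$ vanish. It
follows that
\[
J\sum_a|V_a|\ls\sum_a|\Pi V_a|+|\Pi V_u|+\bT_n .
\]
By \eqref{E:top} and \eqref{E:known}, $\|\tau V_a\|_{\cF_u}\ls\ep/m$.

Let $H\doteq J^{-1}|D^{n+1}h|$. When $\rd^\alpha$ contains no $\rd_u$, the proof of
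\eqref{E:s2} gives $|JL\eta_\alpha|\ls JH+\bT_n+|V_\alpha|$. By
Lemma~\ref{L:frames}(2) and \eqref{E:sob}, $\|H\|_{\ell_{0,u}}\ls\ep$. So
Lemma~\ref{L:L}, with $K$ large, gives $\|\tau H\|_{\cF_u}\ls\ep/m$. Finally,
$\bT_{n+1}$ is controlled pointwise by $\bT_n$, $H$ and the vectors $V_a$ for all
$\beta$, and $\tau\gtrsim m$.
\end{proof}

\subsection{The specific vorticity and the entropy gradient}\label{S:vort}
Taking the curl of the momentum equation and the gradient of $Bs=0$ gives
\begin{equation}\label{E:W}
B\Omega=\Omega\cdot\nabla v+\theta\,\nabla\rho\times S,\qquad BS^i=-S\cdot\rd_iv .
\end{equation}
Let $\MM$ denote any smooth function of $z$. Then $J\nabla\Psi=\MM$, so
\eqref{E:frames} and \eqref{E:cart} yield
\begin{equation}\label{E:W2}
\mu BW=\MM W,\qquad\rd_uW=\MM W+J\ff DW,\qquad\nabla W=\ff DW+J^{-1}\MM W .
\end{equation}

\begin{lemma}[\textbf{The modified fluid variables}]
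We have
\begin{gather}
\Gamma=\ff DW+\ff W D\Psi,\label{E:G1}\\
B\Gamma=\ff\,\nabla\Psi\,\nabla W+\ff\,W\,\nabla\Psi\,\nabla\Psi.\label{E:G2}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{E:G1}, write $g'=\nu\cdot\nabla g$, and compute modulo $D$-derivatives.
Then $\nabla g\equiv\nu g'$ and $Bg\equiv-cg'$. Also $v'\equiv c\rho'\nu$ by
\eqref{E:du}. So \eqref{E:W} gives
\[
\Omega'\equiv-\rho'\{(\Omega\cdot\nu)\nu+c^{-1}\theta\,\nu\times S\},\qquad
S'\equiv-\rho'\cdot\frac{c\,(S\cdot\nu)}{-c}\,\nu=\rho'(S\cdot\nu)\nu .
\]
Hence $\dv S\equiv S\cdot\nabla\rho$, and
\[
\curl\Omega\equiv\nu\times\Omega'\equiv-c^{-1}\theta\rho'\{(S\cdot\nu)\nu-S\}
\equiv-c^{-2}\theta(S\cdot\nabla v-S\dv v).
\]

For \eqref{E:G2}, compute modulo terms of the form on its right-hand side. These
include $\ff W\nabla W$ and $\ff W\nabla\curl v$. We use \eqref{E:W}, together with
$Bv=-c^2\nabla\rho+\ff S$ and $B\rho=-\dv v$. This gives
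\begin{gather*}
B\curl\Omega\equiv\theta\{(S\cdot\nabla)\nabla\rho-S\Delta\rho\}
\equiv-c^{-2}\theta\,B(S\cdot\nabla v-S\dv v),\\
B\dv S\equiv-S\cdot\Delta v\equiv-S\cdot\nabla\dv v\equiv B(S\cdot\nabla\rho).\qedhere
\end{gather*}
\end{proof}

\begin{proof}[Proof of part (4) of Theorem~\ref{T:reg}]
The smooth extension of $\Gamma$ follows from \eqref{E:G1}. By Lemma~\ref{L:frames}
and \eqref{E:known}, it is enough to prove the estimates with $D$ in place of $\cP$.
By Lemma~\ref{L:frames} and \eqref{E:G1}, the data norms that define $\ep_1$ remain
$O(\ep_1)$ after the same replacement.

\pfstep{Step 1: A transport estimate}
Let $w_i\doteq\tau^ie^{-K(t+u)}$, where $i\in\{0,1\}$. By \eqref{E:frames},
\[
2w_i^2g\,\mu Bg=\rd_u(w_i^2g^2)+D_0(\mu w_i^2g^2)+D_b(\mu v^bw_i^2g^2)
+\{2K(1+\mu)+2i\mu/\tau+O(1)\}w_i^2g^2 .
\]
So if $g$ vanishes at $u=0$ and $K$ is large, then
\begin{equation}\label{E:B}
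\begin{split}
\sup_t\|w_i\sqrt\mu\,g\|_{\Sigma_t}+\sup_u\|w_ig\|_{\cF_u}
&+\|w_ig\|+i\|w_i\sqrt{J/\tau}\,g\|\\
&\ls\|g\|_{\Sigma_0}+K^{-1/2}\|w_i\mu Bg\| .
\end{split}
\end{equation}

\pfstep{Step 2: Everything except $D^n\Gamma$}
Commuting the first equation in \eqref{E:W2} and using Lemma~\ref{L:low}, we get
$|\mu BD^{\le k}W|\ls|D^{\le k}W|$. Since $\mu Bu=1$, each backward integral curve of
$\mu B$ reaches $\{t=0\}$ or $\{u=0\}$ within parameter length $U_0$. Hence
$|D^{\le k}W|\ls\ep_1$. For $j\le n$, \eqref{E:W2} and \eqref{E:G1} now give
\begin{equation}\label{E:R}
|\mu BD^{\le j}W|\ls R_j\doteq|D^{\le j}W|+\ep_1\Theta_{j+1},\qquad
|D^{\le j}\Gamma|\ls|D^{\le j+1}W|+\ep_1\bT_{j+1}.
\end{equation}
Apply \eqref{E:B} with $i=0$ and $K$ large. We obtain
\[
\sup_t\|\sqrt\mu\,D^{\le j}W\|_{\Sigma_t}+\sup_u\|D^{\le j}W\|_{\cF_u}+\|R_j\|
\ls\ep_1(1+\|\Theta_{j+1}\|).
\]
By Proposition~\ref{P:main}, the right-hand side is $O(\ep_1)$ for $j\le n-2$ and
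$O(\ep_1/m)$ for $j\le n$. With \eqref{E:R} and \eqref{E:known}, this proves all of the
energy estimates except the one for $D^n\Gamma$.

For the pointwise bounds, \eqref{E:W2} gives $|\rd_uD^{\le k+4}W|\ls R_{k+5}$. So
$\|D^{\le k+4}W\|_{\ell_{0,u}}\ls\ep_1$. Since $k+5\le n-2$, integration in $t$ and
the flux bound give the same estimate on each $\ell_{t,u}$. By Sobolev embedding,
$|D^{\le k+2}W|\ls\ep_1$. The bounds for $\Gamma$ and for $\bX W=\MM W-\mu LW$ follow.

\pfstep{Step 3: The transport equation for $D^n\Gamma$}
By \eqref{E:G2} and \eqref{E:W2},
\[
\mu B\Gamma=\MM\,DW+\mathcal Y,\qquad\text{where }J\mathcal Y=\MM W .
\]
We can also compute $\mu B\Gamma$ from \eqref{E:G1} and \eqref{E:W2}. This shows that
$\mathcal Y$ is linear in $(W,DW)$, with coefficients that are smooth in $(z,Dz)$.
Hence, for $|\beta|=n$,
\[
JD^\beta\mathcal Y=D^\beta(\MM W)-[D^\beta,J]\mathcal Y=O(R_n).
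\]
Using \eqref{E:R} to bound $[\mu B,D^\beta]\Gamma$, we conclude that
\begin{equation}\label{E:G3}
|\mu BD^n\Gamma|\ls|D^{n+1}W|+J^{-1}R_n .
\end{equation}

\pfstep{Step 4: The div-curl estimate}
We have $\dv\Omega=-\Omega\cdot\nabla\rho$ and $\curl S=0$. Together with the
definition of $\Gamma$, this gives $J(\dv,\curl)W=J\ff\Gamma+\MM W$. Apply $D^\beta$,
and use $J\nabla=\ff\rd_u+J\ff D$ and \eqref{E:W2} in the commutator. The result is
\[
|(\dv,\curl)D^\beta W|\ls|D^n\Gamma|+J^{-1}R_n .
\]
Since $D=\ff(B,\nabla)$, \eqref{E:R} also gives
$|D^{n+1}W|\ls|\nabla D^nW|+J^{-1}R_n$.

A compactly supported vectorfield $\xi$ on $\Sigma$ satisfies
$\int|\nabla\xi|^2\,dx=\int(|\dv\xi|^2+|\curl\xi|^2)\,dx$. We apply this to
$e^{-Ku}D^\beta\Omega$ and $e^{-Ku}D^\beta S$. Since $dx=J\,du\,dy$ and
$|\nabla u|\ls J^{-1}$, we get
\[
\|e^{-Ku}\sqrt J\,D^{n+1}W\|_{\Sigma_t}\ls
\|e^{-Ku}\sqrt J\,D^n\Gamma\|_{\Sigma_t}+K\|J^{-1/2}R_n\|_{\Sigma_t}.
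\]
Multiply by $\sqrt\tau\,e^{-Kt}$, take the $L^2$ norm in $t$, and use $\tau\ls J$.
With \eqref{E:G3}, this yields
\[
\|w_1\mu BD^n\Gamma\|\ls\|w_1\sqrt{J/\tau}\,D^n\Gamma\|+K\|R_n\| .
\]
Insert this into \eqref{E:B} with $i=1$ and $g=D^n\Gamma$. For large $K$, the first
term on the right is absorbed. Since $\|R_n\|\ls\ep_1/m$ and $\tau\gtrsim m$, we obtain
\[
\sup_t\|\sqrt\mu\,D^n\Gamma\|_{\Sigma_t}+\sup_u\|D^n\Gamma\|_{\cF_u}\ls\ep_1m^{-2}.
\qedhere
\]
\end{proof}

\end{document}
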